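\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry,stmaryrd}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\lc}{\llbracket}
\newcommand{\rc}{\rrbracket}
\newcommand{\Ab}{\overline{A}}
\newcommand{\chib}{\overline{\chi}}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

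\begin{abstract}
Let a finite group $G$ act on a smooth projective variety, over a field in which $|G|$ is invertible. We prove that Chern numbers of the variety are divisible by $|G|$ when the nontrivial elements of $G$ have fixed loci of small enough dimension. In this way Haution's theorems on involutions, and the algebraic five halves theorem, extend to all finite $2$-groups, with the same leading constants and with congruences modulo $|G|$ in place of congruences modulo two. For cyclic groups we determine the exact divisibility of the Chern numbers of equivariant vector bundles. It is given by a product of factorials, from which one factor is deleted for each dimension of the fixed loci.
\end{abstract}

\title{Finite group actions and divisibility of Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of pure dimension $n\geq 1$ over a field $k$. Its Chern numbers $c_\alpha(X)$ are indexed by the partitions $\alpha$ of $n$, and determine its class $\lc X\rc$ in the Lazard ring $\Laz$. Suppose that $2\neq 0$ in $k$, and that $X$ has an involution whose fixed locus has dimension $d$. Haution proved in \cite{inv} that $n\leq 2d$ if the Euler number $\chi(X)$ is odd. He also proved that $n\leq 2d+1$ if $n$ is odd and $4\nmid\chi(X)$, or if $\lc X\rc$ is indecomposable in $\Laz/2$. In \cite{ciequ} he obtained the algebraic form of Boardman's five halves theorem \cite{Boardman}: if some Chern number of $X$ is odd, then $n\leq 5d/2$.

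The most general statements of this kind appear in \cite{modp,diag}. For an abelian $p$-group $G$, in characteristic other than $p$, the paper \cite{diag} finds all the conditions that the subgroup generated by $\lc X\rc$ imposes on $\dim X^G$. This leaves no room for improvement as long as one looks at $X^G$, but that locus has two shortcomings. First, it carries no information on classes in $p\Laz$, however large $G$ is. Second, a nonabelian $p$-group can act with $X^G=\varnothing$ on a variety having a Chern number prime to $p$ (see \cite{ess}).

Both disappear if one looks instead at the locus where the action is not free. Let $G$ be a finite group acting on $X$, of order invertible in $k$, and let $d\in\Nn$ be such that
\[
\dim X^g\leq d\quad\text{for all } g\in G\smallsetminus\{1\}.
\]
The classes of varieties with a free action generate $|G|\cdot\Laz$, so one should now work modulo $|G|$.

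\begin{thm}[cf.\ \rref{th:Euler}, \rref{th:Euler_odd}, \rref{th:indec}, \rref{th:five}]
\label{intro:two}
Assume that $|G|=2^r$ with $r\geq 1$.
\begin{enumerate}[(i)]
\item If $\chi(X)$ is not divisible by $|G|$, then $n\leq 2d+r-1$.
\item If $n$ is odd and $\chi(X)$ is not divisible by $2|G|$, then $n\leq 2d+|G|-1$.
\item If $\lc X\rc$ is indecomposable in $\Laz/|G|$, then $n\leq 2d+1+4(|G|-2)$.
\item If some Chern number of $X$ is not divisible by $|G|$, then $n\leq \frac52d+3(|G|-2)$. If moreover $G$ is cyclic or elementary abelian, then $n\leq\frac52d+\frac72(r-1)$.
\end{enumerate}
\end{thm}

For $|G|=2$ these are the four bounds of \cite{inv,ciequ} recalled above. The coefficients $2$ and $5/2$ of $d$ are optimal for each individual group $G$, and the bound (i) is attained for every $r$ (see \S\ref{sect:slopes}).

Individual Chern numbers can be treated at all primes at once. For a partition $\alpha=(\alpha_1,\dots,\alpha_m)$ of $n$, write
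\[
\alpha_1!\cdots\alpha_m!=(1\cdot 2\cdots\alpha_1)\cdots(1\cdot 2\cdots\alpha_m)
\]
as a product of $n$ factors. We denote by $\alpha!_d$ the greatest common divisor of the integers obtained by deleting at most $d$ of these factors.

\begin{thm}[cf.\ \rref{th:cyclic}, \rref{th:exponent_p}]
\label{intro:factorial}
Assume that each Sylow subgroup of $G$ is cyclic or of prime exponent. Then $c_\alpha(X)$ is divisible by $\gcd(|G|,\alpha!_d)$. So is $\deg c_\alpha(E)$, for every $G$-equivariant vector bundle $E$ over $X$.
\end{thm}

When $G$ is cyclic, the statement about bundles is optimal for all $\alpha$, $d$ and $|G|$, see \rref{prop:sharp_bundles}. The case $G=\Zz/p$ of the theorem is contained in \cite{modp}. For larger groups it gives new information even on a single involution $\sigma$. Indeed if $\sigma$ is the $2^{r-1}$-th power of an automorphism, and if the additive Chern number $c_{(n)}(X)$ has $2$-adic valuation $v<r$, then
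\[
\dim X^\sigma\geq\lfloor n/2\rfloor-v.
\]
Equality occurs whenever $n$ is even and $v\leq n/4$, see \rref{prop:sharp_tangent}.

With no assumption on the structure of $G$ we prove a weaker estimate. The loss is additive, and depends on neither $X$ nor $\alpha$.

\begin{thm}[cf.\ \rref{th:general}]
\label{intro:general}
Assume that $G$ is a $p$-group. If $c_\alpha(X)$ is not divisible by $|G|$, then
\[
d\geq\lfloor\alpha_1/p\rfloor+\dots+\lfloor\alpha_m/p\rfloor-(|G|-2).
\]
\end{thm}

The proofs start from an idea of Kosniowski--Stong \cite{KS}, used in algebraic geometry in \cite{modp}: one replaces $c_\alpha$ with an equivariant class that vanishes to high order along the fixed locus. Modulo $p$ such a class contributes nothing. Modulo higher powers of $p$ it does contribute, and the main task is to estimate by how much. For cyclic groups we do so in equivariant $K$-theory, in terms of divided differences of order at most $d$, see \rref{prop:key}. This explains the appearance of $\alpha!_d$. For $\alpha=(n)$ it is the $d$-removed factorial, which Bhargava \cite{Bhargava} introduced to describe the polynomials whose divided differences are integer-valued. We then reach arbitrary groups by summing Lefschetz numbers.

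Let us finally say what is not proved here. We do not know whether Theorem~\ref{intro:factorial} holds for every finite group. Its counterpart for the Euler number does, by \rref{th:Euler}. We also do not claim that the error terms in Theorem~\ref{intro:two}~(ii)--(iv) and Theorem~\ref{intro:general} are optimal, although for cyclic groups the one in (iv) has the right order of magnitude, see \rref{ex:error}.

\section{Characteristic numbers}

\subsection{Chern numbers}

\begin{para}
Our statements are insensitive to field extensions, so we assume that $k$ is algebraically closed. We fix a prime $p$ invertible in $k$, denote by $v_p$ the $p$-adic valuation, and write $m_+=\max(m,0)$. Until \S\ref{sect:examples}, the letters $X,n,G,d$ are as in the introduction; the variety $X$ need not be connected. We let $E$ be a $G$-equivariant vector bundle over $X$. Decomposing $X$ if necessary, we assume that $E$ has constant rank $\rho$. Recall that for each subgroup $H\subset G$ the scheme $X^H$ is smooth, and that its tangent bundle is the $H$-invariant part of $T_X|_{X^H}$.
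\end{para}

\begin{para}
\label{p:sym}
An \emph{arrangement} of a partition $\alpha$ is a tuple $(m_1,\dots,m_\rho)\in\Nn^\rho$ whose nonzero entries are the parts of $\alpha$, in some order. If $(h_m)_{m\in\Nn}$ is a sequence of polynomials in one variable with $h_0=1$, we define a symmetric polynomial
\[
h_\alpha=\sum h_{m_1}(y_1)\cdots h_{m_\rho}(y_\rho),
\]
the sum being over the arrangements of $\alpha$. Taking $h_m=y^m$ and substituting the Chern roots of $E$ gives the Conner--Floyd class $c_\alpha(E)$ in the Chow ring of $X$. As in \cite{inv}, we set $c_\alpha(X)=\deg c_\alpha(-T_X)$.
\end{para}

\begin{para}
Following \cite{modp}, we write $\pi_q(\alpha)=\sum_j\lfloor\alpha_j/q\rfloor$. This is the number of multiples of $q$ among the $|\alpha|$ factors of $\alpha_1!\cdots\alpha_m!$. Deleting the factors of largest $p$-adic valuation first, we find
\begin{equation}
\label{eq:valuation}
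v_p(\alpha!_d)=\sum_{i\geq 1}\big(\pi_{p^i}(\alpha)-d\big)_+.
\end{equation}
\end{para}

\begin{para}
\label{p:minus}
Let $\Zz[\bb]=\Zz[b_1,b_2,\dots]$, with $b_0=1$ and $b_\alpha=\prod_jb_{\alpha_j}$. Let $\sum b'_iy^i$ be the multiplicative inverse of $\sum b_iy^i$. Then $\sum_\alpha c_\alpha(-E)b_\alpha=\sum_\beta c_\beta(E)b'_\beta$. Hence $c_\alpha(-E)$ is an integral combination of classes $c_\beta(E)$ such that $\alpha$ refines $\beta$. For those $\beta$ we have $\pi_q(\beta)\geq\pi_q(\alpha)$ for all $q$. Therefore \rref{th:cyclic}, \rref{th:exponent_p} and \rref{th:general} below, which are stated for $\deg c_\alpha(E)$, also hold for $c_\alpha(X)$.
\end{para}

\begin{para}
\label{p:Lazard}
The ring $\Laz\subset\Zz[\bb]$ is spanned by the classes $\lc Y\rc=\sum c_\alpha(Y)b_\alpha$ of smooth projective varieties $Y$ \cite[Theorem~8.2]{Mer}. It is polynomial, with one generator in each dimension $i\geq1$. The $b_i$-coefficient of that generator is $\pm l$ if $i+1$ is a power of a prime $l$, and $\pm1$ otherwise \cite[II, \S7]{Adams}. An element of $\Laz/|G|$ is \emph{decomposable} if it lies in the square of the ideal generated by the elements of positive dimension.
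\end{para}

\subsection{Lefschetz numbers}

\begin{para}
Let $K_0(X;G)$ be the Grothendieck ring of equivariant vector bundles. Each $b\in K_0(X;G)$ has an Euler characteristic $\chi_G(X,b)$ in the representation ring of $G$. We fix an embedding of the group of roots of unity of $k$ into $\mathbb{C}^\times$, and denote by $\Lambda(g,b)$ the value at $g\in G$ of the Brauer character of $\chi_G(X,b)$. Then
\begin{equation}
\label{eq:average}
\sum_{g\in G}\Lambda(g,b)=|G|\cdot\dim\chi_G(X,b)^G\in|G|\cdot\Zz.
\end{equation}
\end{para}

\begin{para}
If $f$ is a symmetric polynomial in $y_1,\dots,y_\rho$, we define $f(E)\in K_0(X;G)$ by substituting the exterior powers of $E$ for the elementary symmetric polynomials. Let $\kappa_m=(y-1)^m$. By the Riemann--Roch theorem,
\begin{equation}
\label{eq:RR}
\Lambda(1,\kappa_\alpha(E))=
\begin{cases}
\deg c_\alpha(E)&\text{if }|\alpha|=n,\\
0&\text{if }|\alpha|>n.
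\end{cases}
\end{equation}
\end{para}

\begin{para}
\label{p:LRR}
Let $g\in G$, and let $F$ be a connected component of $X^g$. Denote by $\xi_1,\dots,\xi_n$ the Chern roots of the eigenbundles of $g$ on $T_X|_F$, and by $\theta_1,\dots,\theta_n\in\mathbb{C}$ the corresponding eigenvalues. Set
\[
\Theta_F=\prod_{\theta_i=1}\xi_i\cdot\prod_{i=1}^n(1-\theta_i^{-1}e^{-\xi_i})^{-1}.
\]
The Lefschetz--Riemann--Roch formula \cite{Donovan} states that
\[
\Lambda(g,b)=\sum_F\deg\big(\operatorname{ch}_g(b|_F)\,\Theta_F\big),
\]
where $\operatorname{ch}_g$ is the sum of the Chern characters of the eigenbundles, weighted by the eigenvalues. In particular $\Lambda(g,b)=0$ if $X^g=\varnothing$. For $\lambda_{-1}\Omega_X=\sum_i(-1)^i[\Omega_X^i]$ we get
\begin{equation}
\label{eq:Lef_Euler}
\Lambda(g,\lambda_{-1}\Omega_X)=\chi(X^g).
\end{equation}
\end{para}

\begin{para}
When $g$ has order $p^a>1$, we have $\Lambda(g,b)\in\Zz[\zeta]$, where $\zeta$ is a root of unity of order $p^a$. We denote by $\omega_g$ the valuation of $\Qq(\zeta)$ above $p$ such that $\omega_g(\zeta-1)=1$. Thus $\omega_g(p)=(p-1)p^{a-1}$.
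\end{para}

\begin{lemma}
\label{lemm:trace}
Let $g\in G$ have order $p^a>1$, and let $s\in\Nn$. If $\omega_g(\Lambda(g,b))\geq s(p-1)p^{a-1}$, then the sum of the numbers $\Lambda(g',b)$ over the generators $g'$ of $\langle g\rangle$ lies in $p^{s+a-1}\Zz$.
\end{lemma}
\begin{proof}
That sum is the trace over $\Qq$ of $\Lambda(g,b)\in p^s\Zz[\zeta]$. The trace of a power of $\zeta$ is $0$, $-p^{a-1}$ or $(p-1)p^{a-1}$.
\end{proof}

\section{Actions of cyclic \texorpdfstring{$p$}{p}-groups}
\label{sect:cyclic}

In this section $G$ is a nontrivial cyclic $p$-group, and $C$ is its subgroup of order $p$.

\subsection{The filtration by dimension}

\begin{para}
Let $A=\Zz[x]$. For $c\in\Nn$ we set
\[
t=x-1,\qquad z_c=1+x+\dots+x^{c-1},\qquad\Phi=z_p,\qquad\Ab=A/z_{|G|}.
\]
We let $x$ stand for a faithful character of $G$. Then $\Ab$ is the representation ring of $G$ modulo the regular representation. The element $t$ is a nonzerodivisor in $\Ab$, because $\Ab$ is torsion-free and $t$ divides $|G|$ in $\Ab$. Note that
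\begin{equation}
\label{eq:nodes}
z_c-z_{c'}\in\Phi A\quad\text{if }c\equiv c'\bmod p.
\end{equation}
\end{para}

\begin{para}
Let $Y$ be a projective $k$-scheme with a $G$-action. The Grothendieck group $K(Y)$ of equivariant coherent sheaves is an $A$-module, and the Euler characteristic induces an $A$-linear map $\chib(Y,-)\colon K(Y)\to\Ab$. We let $K(Y)_j$ be the submodule generated by the sheaves with support of dimension at most $j$. We call $Y$ \emph{$G$-integral} if it is reduced and $G$ permutes its irreducible components transitively.
\end{para}

\begin{lemma}
\label{lemm:generic}
Let $V$ be $G$-integral, and $\Fc$ an equivariant coherent sheaf on $V$. Over some dense invariant open subscheme, $\Fc$ is isomorphic to a direct sum of sheaves $\Oc\otimes x^{c}$ with $c\in\Nn$. If $C$ acts nontrivially on $V$, one may take all exponents $c$ equal to zero.
\end{lemma}
\begin{proof}
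Let $H\subset G$ be the kernel of the action on $V$. Since $G$ is abelian, an element fixing one component of $V$ pointwise lies in $H$. So the ring $k(V)$ of rational functions is a $G/H$-Galois algebra over the field $k(V)^G$. Decompose $\Fc\otimes k(V)$ into eigenspaces for $H$. After twisting an eigenspace by a power of $x$, the group $H$ acts trivially on it, and it has an invariant basis by Galois descent. These bases spread out to a dense invariant open subscheme. If $C$ acts nontrivially, then $H=1$ and no twist is needed.
\end{proof}

\begin{para}
\label{p:devissage}
If $V$ is $G$-integral of dimension $j$, an element of $K(V)$ which vanishes on a dense invariant open subscheme lies in $K(V)_{j-1}$, by the localisation sequence \cite[Theorem~2.7]{Thomason}. By d\'evissage, \rref{lemm:generic} and induction on $j$, it follows that for any $Y$ the $A$-module $K(Y)_j$ is generated by the classes $[\Oc_V]$ of the $G$-integral closed subschemes $V$ of dimension at most $j$.
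\end{para}

\subsection{Divided differences}

\begin{para}
The \emph{divided differences} of $f\in A[y]$ are the symmetric polynomials with coefficients in $A$ defined by $f[y_0]=f(y_0)$ and
\[
f[y_0,\dots,y_j]=\frac{f[y_1,\dots,y_j]-f[y_0,\dots,y_{j-1}]}{y_j-y_0}.
\]
For $e\in A$, the divided differences of the polynomial $f[e,y]$ are the $f[e,y_0,\dots,y_j]$. When $f=(y-e_1)\cdots(y-e_m)$, the Leibniz rule gives
\begin{equation}
\label{eq:Leibniz}
f[y_0,\dots,y_j]=\sum_{0=s_0<s_1<\dots<s_{j+1}=m+1}\ \prod_{l=0}^j\ \prod_{s_l<s<s_{l+1}}(y_l-e_s).
\end{equation}
Each term omits exactly $j$ of the $m$ linear factors.
\end{para}

\begin{para}
Let $f=(f_1,\dots,f_\rho)\in A[y]^\rho$ and $\varepsilon\in\{0,\dots,p-1\}^\rho$. We denote by $I_j(f,\varepsilon)$ the ideal of $\Ab$ generated by the products
\[
\prod_{i=1}^\rho t^{j_i}f_i[x^{c_{i,0}},\dots,x^{c_{i,j_i}}],
\]
where $j_1+\dots+j_\rho\leq j$, and where the $c_{i,l}\in\Nn$ satisfy $c_{i,l}\equiv\varepsilon_i\bmod p$.
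\end{para}

\begin{lemma}
\label{lemm:lines}
Let $V$ be $G$-integral of dimension $j$, with trivial $C$-action. Let $L_1,\dots,L_\rho$ be $G$-equivariant line bundles over $V$, such that $C$ acts on $L_i$ through $x^{\varepsilon_i}$. Then
\[
t^j\chib\big(V,f_1(L_1)\cdots f_\rho(L_\rho)\big)\in I_j(f,\varepsilon).
\]
\end{lemma}
\begin{proof}
We use induction on $j$. By \rref{lemm:generic}, each $L_i$ is generically isomorphic to $\Oc\otimes x^{c_i}$ for some $c_i$, and necessarily $c_i\equiv\varepsilon_i\bmod p$. Consider the tuples
\[
f^{(i)}=\big(f_1(x^{c_1}),\dots,f_{i-1}(x^{c_{i-1}}),\,f_i[x^{c_i},y],\,f_{i+1},\dots,f_\rho\big),
\]
whose first $i-1$ entries are constants. We have $tI_{j'}(f^{(i)},\varepsilon)\subset I_j(f,\varepsilon)$ for $j'<j$, and
\[
\prod_lf_l(L_l)=\prod_lf_l(x^{c_l})+\sum_{i=1}^\rho(L_i-x^{c_i})\prod_lf^{(i)}_l(L_l).
\]
The first term on the right is a scalar lying in $I_j(f,\varepsilon)$. By \rref{p:devissage}, the element $(L_i-x^{c_i})[\Oc_V]$ is an $A$-linear combination of classes $[\Oc_W]$, with $W$ $G$-integral of dimension $j'<j$; it is zero if $j=0$. For such $W$ the induction hypothesis gives
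\[
t^j\chib\Big(W,\prod_lf^{(i)}_l(L_l)\Big)\in t^{j-j'}I_{j'}(f^{(i)},\varepsilon)\subset I_j(f,\varepsilon).\qedhere
\]
\end{proof}

\begin{para}
\label{p:J}
Let $P_m\in A[z]$ be a monic polynomial of degree $m$, for each $m\in\Nn$. We set
\[
h_m(y)=t^mP_m\big((y-1)/t\big)\in A[y].
\]
Then $h_m\equiv\kappa_m\bmod t$. Since $x^c=1+tz_c$, we have
\begin{equation}
\label{eq:rescale}
t^jh_m[x^{c_0},\dots,x^{c_j}]=t^mP_m[z_{c_0},\dots,z_{c_j}].
\end{equation}
We say that $\varepsilon\in\{0,\dots,p-1\}^\rho$ \emph{occurs in $E$} if the fibre of $E$ at some closed point of $X^C$ is isomorphic to $x^{\varepsilon_1}\oplus\dots\oplus x^{\varepsilon_\rho}$ as a representation of $C$. For a partition $\gamma$, we let $J_\gamma$ be the ideal of $\Ab$ generated by the products
\begin{equation}
\label{eq:generators}
\prod_{i=1}^\rho P_{m_i}[z_{c_{i,0}},\dots,z_{c_{i,j_i}}].
\end{equation}
Here $(m_i)$ is an arrangement of $\gamma$, we have $j_1+\dots+j_\rho\leq d$, and there is a tuple $\varepsilon$ occurring in $E$ such that $c_{i,l}\equiv\varepsilon_i\bmod p$ for all $i,l$.
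\end{para}

All our theorems will be deduced from the next statement, for three choices of the polynomials $P_m$.

\begin{proposition}
\label{prop:key}
For every partition $\gamma$ we have $t^n\chib(X,h_\gamma(E))\in t^{|\gamma|}J_\gamma$.
\end{proposition}
\begin{proof}
We prove by induction on $j$ that
\[
t^j\chib(X,h_\gamma(E)\cdot b)\in t^{|\gamma|}J_\gamma\quad\text{for all }b\in K(X)_j.
\]
By \rref{p:devissage} we may assume that $b=[\Oc_V]$, with $V$ $G$-integral of dimension $j$.

Suppose that $C$ acts nontrivially on $V$. If $j=0$, then $V$ is a free orbit, and $\chib(V,-)$ is zero. If $j>0$, then $\Oc_V\otimes x$ and $\Oc_V$ are generically isomorphic by \rref{lemm:generic}. Hence $tb\in K(X)_{j-1}$, and the induction hypothesis applies.

Suppose now that $C$ acts trivially on $V$, so that $j\leq d$. By \rref{lemm:generic}, the bundle of complete flags in $E|_V$ has an equivariant section over a dense invariant open subscheme of $V$. The closure $V'$ of its image is $G$-integral, and $C$ acts trivially on it. The pushforward of $[\Oc_{V'}]$ differs from $b$ by an element of $K(X)_{j-1}$. By induction and the projection formula, it thus suffices to consider $t^j\chib(V',h_\gamma(E))$.

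Over $V'$ the bundle $E$ has an equivariant filtration whose quotients are line bundles $L_1,\dots,L_\rho$. The group $C$ acts on $L_i$ through a single character $x^{\varepsilon_i}$, because $G$ is abelian and permutes the components of $V'$ transitively. The tuple $\varepsilon$ occurs in $E$. The class $h_\gamma(E)$ restricts to the sum of the products $\prod_ih_{m_i}(L_i)$ over the arrangements of $\gamma$. We conclude by \rref{lemm:lines}, since $I_j((h_{m_1},\dots,h_{m_\rho}),\varepsilon)\subset t^{|\gamma|}J_\gamma$ by \eqref{eq:rescale}.
\end{proof}

\section{Chern numbers and fixed loci}

In this section $G$ has order $p^r>1$, and $\alpha$ is a partition of $n$.

\subsection{Cyclic groups}

\begin{theorem}
\label{th:cyclic}
If $G$ is cyclic, then $\deg c_\alpha(E)$ is divisible by $\gcd(|G|,\alpha!_d)$.
\end{theorem}
\begin{proof}
Take $P_m=z(z-1)\cdots(z-m+1)$. Since $t$ is a nonzerodivisor, \rref{prop:key} shows that $\chib(X,h_\alpha(E))\in J_\alpha$. The ring morphism $\Ab\to\Zz/|G|$ given by $x\mapsto1$ maps $z_c$ to $c$, and maps $\chib(X,h_\alpha(E))$ to $\deg c_\alpha(E)$ by \eqref{eq:RR}. It therefore suffices to show that the products \eqref{eq:generators}, evaluated at $x=1$, have valuation at least $v_p(\alpha!_d)$.

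By \eqref{eq:Leibniz}, a divided difference of order $j$ of $P_m$ at integer points is a sum of products of $j+1$ blocks of consecutive integers. The lengths $e_0,\dots,e_j$ of the blocks add up to $m-j$, and the corresponding product is divisible by $e_0!\cdots e_j!$. For any $q\geq1$ we have
\[
m<\sum_{l=0}^j(e_l+1)\leq q\sum_{l=0}^j\big(\lfloor e_l/q\rfloor+1\big),\quad\text{hence}\quad\sum_{l=0}^j\lfloor e_l/q\rfloor\geq\lfloor m/q\rfloor-j.
\]
Apply this to each factor of \eqref{eq:generators}. That product becomes a sum of terms, each divisible by a product of factorials $\prod_{i,l}e_{i,l}!$ such that $\sum_{i,l}\lfloor e_{i,l}/q\rfloor\geq(\pi_q(\alpha)-d)_+$ for all $q$. Summing over $q=p,p^2,\dots$, we conclude by Legendre's formula and \eqref{eq:valuation}.
\end{proof}

\subsection{Arbitrary \texorpdfstring{$p$}{p}-groups}

\begin{para}
\label{p:h}
The classes $h_\gamma(E)$ involve the character $x$, so they are only defined for cyclic groups. We will use them to estimate the Lefschetz numbers of $\kappa_\alpha(E)$, which is defined for all of $G$. In this subsection we take
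\[
P_m=z^{m-p\lfloor m/p\rfloor}\prod_{c=0}^{p-1}(z-z_c)^{\lfloor m/p\rfloor},\quad\text{so that}\quad h_m=(y-1)^{m-p\lfloor m/p\rfloor}\prod_{c=0}^{p-1}(y-x^c)^{\lfloor m/p\rfloor}.
\]
By \eqref{eq:Leibniz} and \eqref{eq:nodes}, the $i$-th factor of \eqref{eq:generators} is divisible by $\Phi^{(\lfloor m_i/p\rfloor-j_i)_+}$. Hence $J_\gamma\subset\Phi^{(\pi_p(\gamma)-d)_+}\Ab$.

Let $g\in G$ have order $p^a>1$. We apply \rref{prop:key} to the group $\langle g\rangle$, and evaluate at $\zeta=x(g)$. We have $\Phi(\zeta)=0$ if $a=1$, and $\omega_g(\Phi(\zeta))=p-1$ if $a\geq2$. Therefore
\begin{align}
\label{eq:order_p}
\Lambda(g,h_\gamma(E))&=0&&\text{if $a=1$ and $\pi_p(\gamma)>d$,}\\
\label{eq:order_large}
\omega_g(\Lambda(g,h_\gamma(E)))&\geq|\gamma|-n+(p-1)(\pi_p(\gamma)-d)&&\text{if $a\geq2$.}
\end{align}
\end{para}

\begin{lemma}
\label{lemm:expansion}
Write $\kappa_m=\sum_{l=0}^mu_{m,l}h_l$ with $u_{m,l}\in A$, and let $\mathfrak{a}=(p,\Phi)\subset A$. Then
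\[
u_{m,l}\in t^{m-l}A\quad\text{and}\quad u_{m,l}\in\mathfrak{a}^{\lfloor m/p\rfloor-\lfloor l/p\rfloor}.
\]
If $\zeta$ has order $p$, then $u_{m,l}(\zeta)\in\Zz$.
\end{lemma}
\begin{proof}
The first statement follows by expanding $z^m$ in the basis $(P_l)$ of $A[z]$. We have $h_p\equiv y^p-1\bmod\Phi$. So each $h_l$ specialises to a monic polynomial in $\Zz[y]$ when $\zeta$ has order $p$, which proves the last statement. It also follows that $\kappa_p\equiv h_p\bmod\mathfrak{a}$, hence
\[
\kappa_m\in\sum_{i=0}^{\lfloor m/p\rfloor}\mathfrak{a}^{\lfloor m/p\rfloor-i}\,h_p^i\,A[y].
\]
The $A$-module $h_p^iA[y]$ is spanned by the $h_l$ with $l\geq pi$, whence the second statement.
\end{proof}

\begin{proposition}
\label{prop:Lefschetz}
Let $g\in G$ have order $p^a>1$.
\begin{enumerate}[(i)]
\item If $a=1$, then $\Lambda(g,\kappa_\alpha(E))$ is divisible by $p^{v_p(\alpha!_d)}$ in $\Zz[\zeta]$.
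\item If $a\geq2$, then $\omega_g(\Lambda(g,\kappa_\alpha(E)))\geq(p-1)\lceil(\pi_p(\alpha)-d)/2\rceil$.
\end{enumerate}
\end{proposition}
\begin{proof}
Expand $\kappa_\alpha$ in the basis of $A[y_1,\dots,y_\rho]$ formed by the products $\prod_ih_{l_i}(y_i)$. The coefficients are symmetric in $(l_i)$. So $\Lambda(g,\kappa_\alpha(E))$ is a sum of terms
\[
\tau=\Lambda(g,h_\gamma(E))\cdot\prod_iu_{m_i,l_i}(\zeta),
\]
where $(m_i)$ is an arrangement of $\alpha$, and $(l_i)$ is an arrangement of a partition $\gamma$, with $l_i\leq m_i$ for all $i$.

(i): Let $d_i=\lfloor l_i/p\rfloor$ and $s_i=m_i-pd_i\geq0$. By \eqref{eq:order_p} we may assume that $\sum d_i\leq d$. For $q\geq p$ we have $\lfloor s_i/q\rfloor\geq\lfloor m_i/q\rfloor-d_i$, so that $\sum_iv_p(s_i!)\geq v_p(\alpha!_d)$ by \eqref{eq:valuation}. By \rref{lemm:expansion} the number $u_i=u_{m_i,l_i}(\zeta)$ is an integer, and
\[
(p-1)v_p(u_i)\geq m_i-l_i\geq s_i-(p-1).
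\]
Since $s_i>(p-1)v_p(s_i!)$ unless $s_i=0$, we get $v_p(u_i)\geq v_p(s_i!)$. This proves (i).

(ii): Each element of $\mathfrak{a}$ has valuation at least $p-1$ at $\zeta$. So the second statement of \rref{lemm:expansion} gives $\omega_g(\tau)\geq(p-1)(\pi_p(\alpha)-\pi_p(\gamma))$. The first statement, together with \eqref{eq:order_large}, gives $\omega_g(\tau)\geq(p-1)(\pi_p(\gamma)-d)$. One of the integers $\pi_p(\alpha)-\pi_p(\gamma)$ and $\pi_p(\gamma)-d$ is at least half their sum.
\end{proof}

\begin{theorem}
\label{th:exponent_p}
Assume that no element of order $p^2$ in $G$ has a fixed point; for instance, $G$ may have exponent $p$. Then $\deg c_\alpha(E)$ is divisible by $\gcd(|G|,\alpha!_d)$.
\end{theorem}
\begin{proof}
Apply \eqref{eq:average} to $b=\kappa_\alpha(E)$. The identity contributes $\deg c_\alpha(E)$, and the elements of order $>p$ contribute zero by \rref{p:LRR}. Those of order $p$ contribute a multiple of $p^{v_p(\alpha!_d)}$ by \rref{prop:Lefschetz}.
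\end{proof}

Theorem~\ref{intro:factorial} follows by applying \rref{th:cyclic}, \rref{th:exponent_p} and \rref{p:minus} to the Sylow subgroups.

\begin{theorem}
\label{th:general}
Let $p^e$ be the exponent of $G$. If
\[
\pi_p(\alpha)-d\geq2(r-e+1)p^{e-1}-1,
\]
then $\deg c_\alpha(E)$ is divisible by $|G|$. The hypothesis holds whenever $\pi_p(\alpha)-d\geq|G|-1$.
\end{theorem}
\begin{proof}
Let $M_a=(r-a+1)p^{a-1}$. Then $r=M_1\leq M_2\leq\dots\leq M_r=|G|/p$, which proves the last sentence. Let $g$ have order $p^a>1$. We claim that
\[
\omega_g(\Lambda(g,\kappa_\alpha(E)))\geq(p-1)M_a.
\]
This follows from \rref{prop:Lefschetz}, since $\lceil(\pi_p(\alpha)-d)/2\rceil\geq M_e\geq M_a$ and $v_p(\alpha!_d)\geq\pi_p(\alpha)-d\geq M_1$. By \rref{lemm:trace}, the generators of each nontrivial cyclic subgroup contribute a multiple of $p^r$ to the sum \eqref{eq:average} for $b=\kappa_\alpha(E)$. We conclude using \eqref{eq:RR}.
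\end{proof}

\subsection{The five halves theorem}

From here until the end of \S\ref{sect:additive}, we take $p=2$ and $|G|=2^r>1$.

\begin{lemma}
\label{lemm:partition}
Assume that $\lc X\rc\neq0$, and let $v$ be the least $2$-adic valuation of a Chern number of $X$. Then there is a partition $\alpha$ such that $v_2(c_\alpha(X))=v$ and $n\leq\frac52\pi_2(\alpha)+v$.
\end{lemma}
\begin{proof}
Call an integer $i\geq1$ special if $i+1$ is a power of two. A smooth quadric of special dimension $i$ has only even Chern numbers, and its additive Chern number $2(2^i-i-2)$ is not divisible by four. By \rref{p:Lazard} we may thus choose homogeneous polynomial generators $\ell_i$ of $\Laz\otimes\Zz_{(2)}$ such that $\ell_i\in2\Zz[\bb]$ when $i$ is special.

Let $\ell_i'=\ell_i/2$ if $i$ is special, and $\ell'_i=\ell_i$ otherwise. For each partition $\beta$, the product $\ell'_\beta=\prod_j\ell'_{\beta_j}$ is a unit times $b_\beta$, plus a combination of monomials indexed by longer partitions of $|\beta|$. In particular the $\ell'_\beta$ form a basis of $\Zz_{(2)}[\bb]$. Write $\lc X\rc=\sum\mu_\beta\ell'_\beta$. Then $v=\min v_2(\mu_\beta)$. Since $\lc X\rc$ is a polynomial in the $\ell_i$, the number of special parts of $\beta$ is at most $v_2(\mu_\beta)$.

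Choose $\alpha$ of minimal length such that $v_2(\mu_\alpha)=v$. Then $v_2(c_\alpha(X))=v$, and at most $v$ parts of $\alpha$ belong to $\{1,3\}$. It remains to note that $m-\frac52\lfloor m/2\rfloor$ is at most $1$ for $m\in\{1,3\}$, and at most $0$ for all other $m\in\Nn$.
\end{proof}

\begin{theorem}
\label{th:five}
Assume that some Chern number of $X$ is not divisible by $|G|$. Then $n\leq\frac52d+3(|G|-2)$. If $G$ is cyclic or elementary abelian, then $n\leq\frac52d+\frac72(r-1)$.
\end{theorem}
\begin{proof}
Take $v$ and $\alpha$ as in \rref{lemm:partition}. Then $v\leq r-1\leq(|G|-2)/2$. In view of \rref{p:minus}, we have $\pi_2(\alpha)\leq d+|G|-2$ by \rref{th:general}. If $G$ is cyclic or elementary abelian, we have $\pi_2(\alpha)\leq d+v$ by \rref{th:cyclic} or \rref{th:exponent_p}. Both bounds follow.
\end{proof}

\section{Euler number}

In this section we write $\delta=n-2d$.

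\subsection{Fixed locus of one automorphism}

\begin{lemma}
\label{lemm:Euler}
Assume that $\delta>0$, and let $g\in G$ have order $2^a>1$. If $a=1$, then $\chi(X^g)$ is divisible by $2^\delta$. If $a\geq2$, then $\omega_g(\chi(X^g))\geq\delta/2$.
\end{lemma}
\begin{proof}
We apply \rref{prop:key} to the group $\langle g\rangle$, with $E=\Omega_X$ and $P_m=(z-1)^m$. Thus $h_1=y-x$. For $0\leq j\leq n$, let $\gamma_j=(1,\dots,1)$ be the partition with $n-j$ parts. Since $y-1=h_1+t$, we have
\[
\chib(X,\lambda_{-1}\Omega_X)=(-1)^n\sum_{j=0}^n\tau_j,\quad\text{where }\tau_j=t^j\chib(X,h_{\gamma_j}(\Omega_X)).
\]
By \rref{prop:key} we have $\tau_j\in J_{\gamma_j}$.

A tuple $\varepsilon$ occurring in $\Omega_X$ has at most $d$ entries equal to zero. So in each generator \eqref{eq:generators} of $J_{\gamma_j}$, at least $n-j-2d$ indices $i$ satisfy $m_i=1$, $\varepsilon_i=1$ and $j_i=0$. Each of them contributes a factor $z_c-1$ with $c$ odd, which is divisible by $\Phi$. Thus $\tau_j$ is divisible by $\Phi^{(\delta-j)_+}$, and it is also divisible by $t^j$.

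We now evaluate at $g$ and use \eqref{eq:Lef_Euler}. If $a=1$, then $\Phi\mapsto0$ and $t\mapsto-2$, so each term is divisible by $2^\delta$. If $a\geq2$, the $j$-th term has valuation at least $\max(j,\delta-j)\geq\delta/2$.
\end{proof}

\subsection{Euler number and the order of the group}

The next proof reduces to elementary abelian subgroups, in the manner of Brown \cite{Brown}. The character computation is a variant of Borel's formula \cite{Borel}.

\begin{theorem}
\label{th:Euler}
If $\delta>0$, then $\chi(X)$ is divisible by $\gcd(|G|,2^\delta)$.
\end{theorem}
\begin{proof}
Let $U\subset X$ be the open subscheme on which $G$ acts freely, and let $\chi_c$ be the $\ell$-adic Euler characteristic with compact supports. By \cite[Theorem~3.2]{DL}, each nontrivial element of $G$ has alternating trace zero on the cohomology of $U$ with compact supports. Hence $|G|$ divides $\chi_c(U)$. M\"obius inversion in the lattice of subgroups of $G$ gives
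\[
\chi_c(U)=\chi(X)+\sum_{H\neq1}\mu(1,H)\chi(X^H),
\]
and $\mu(1,H)=0$ unless $H$ is elementary abelian \cite{Hall}. It thus suffices to prove that $2^\delta$ divides $\chi(X^H)$ when $H\neq1$ is elementary abelian.

Let $H'\subset H$ be a subgroup of index two, and $T$ the tangent space of $X$ at a closed point of $X^H$. Each $\sigma\in H\smallsetminus\{1\}$ has Brauer trace $\operatorname{tr}(\sigma)=2\dim T^\sigma-n\leq-\delta$ on $T$. Therefore
\[
\dim T^{H'}-2\dim T^H=-\frac1{|H'|}\sum_{\sigma\in H\smallsetminus H'}\operatorname{tr}(\sigma)\geq\delta.
\]
Let $Y$ be the union of the components of $X^{H'}$ of a given dimension. Then either $Y^H=\varnothing$, or $\dim Y-2\dim Y^H\geq\delta$. Applying \rref{lemm:Euler} to the action of $H/H'$ on $Y$, we see that $2^\delta$ divides $\chi(Y^H)$. We conclude by summing over $Y$.
\end{proof}

\begin{theorem}
\label{th:Euler_odd}
If $n$ is odd and $\delta\geq|G|$, then $\chi(X)$ is divisible by $2|G|$.
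\end{theorem}
\begin{proof}
By \eqref{eq:average} and \eqref{eq:Lef_Euler},
\[
\sum_{g\in G}\chi(X^g)=|G|\sum_{i,j}(-1)^{i+j}\dim H^j(X,\Omega_X^i)^G.
\]
The sum on the right is even, since Serre duality matches the terms $(i,j)$ and $(n-i,n-j)$, which are distinct.

As $\delta$ is odd, we have $\delta>2^r$. By \rref{lemm:Euler}, each involution contributes a multiple of $2^{r+1}$ to the left hand side. If $g$ has order $2^a\geq4$, the same lemma gives $v_2(\chi(X^g))\geq\delta/2^a>2^{r-a}$, hence $v_2(\chi(X^g))\geq r-a+2$. The $2^{a-1}$ generators of $\langle g\rangle$ have the same fixed locus, so together they also contribute a multiple of $2^{r+1}$. The only remaining term is $\chi(X)$.
\end{proof}

\section{Additive Chern number}
\label{sect:additive}

\subsection{A \texorpdfstring{$2$}{2}-adic relation}

When $n+1$ is a power of two, the number $c_{(n)}(X)$ is always even, and we need one more factor of two than \rref{th:general} provides. It will come from the following relation. For $j\geq1$ let $S_j=\kappa_{(j)}(T_X)\in K_0(X;G)$, and let $S_0=n$.

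\begin{lemma}
\label{lemm:log}
Let $\zeta$ be a root of unity of order $|G|$. For every $g\in G$, we have in $\Qq_2(\zeta)$
\[
\sum_{j\geq0}\frac{(-1)^j}{j+1}\Lambda(g,S_j)=0.
\]
\end{lemma}
\begin{proof}
If $\theta$ is a power of $\zeta$, then $\theta-1$ has positive valuation and $\log\theta=0$. So we have, coefficientwise in $\Qq_2(\zeta)[[\xi]]$,
\[
\sum_{j\geq0}\frac{(-1)^j}{j+1}(\theta e^\xi-1)^j=\frac{\log(\theta e^\xi)}{\theta e^\xi-1}=\frac{\xi}{\theta e^\xi-1}.
\]
By \rref{p:LRR} the series in the statement converges, and a component $F$ of $X^g$ contributes the degree of
\[
\Theta_F\sum_{i=1}^n\frac{\xi_i}{\theta_ie^{\xi_i}-1}=-\frac{\partial}{\partial s}\Big|_{s=1}\Big(s^{-\dim F}\,\Theta_F(s\xi_1,\dots,s\xi_n)\Big).
\]
The component of degree $\dim F$ of the expression in parentheses does not depend on $s$. So this contribution is zero.
\end{proof}

\subsection{Decomposability}

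Here we write $\eta=n-2d-1$.

\begin{lemma}
\label{lemm:Sj}
Let $g\in G$ have order $2^a>1$, and let $j\geq n$. Then $\omega_g(\Lambda(g,S_j))$ is at least $j-n+\eta$ if $a=1$, and at least $j-n+\eta/3$ if $a\geq2$.
\end{lemma}
\begin{proof}
We use the polynomials $h_l$ of \rref{p:h}. They vanish at $y=1$ for $l\geq1$, so $u_{j,0}=0$. Thus $\Lambda(g,S_j)$ is the sum of the terms $\tau_l=\Lambda(g,u_{j,l}h_{(l)}(T_X))$ for $1\leq l\leq j$. By \rref{lemm:expansion} we have $\omega_g(\tau_l)\geq j-l$.

If $a=1$, then $\tau_l=0$ for $l>2d+1$ by \eqref{eq:order_p}, and the statement follows. If $a\geq2$, then \rref{lemm:expansion} and \eqref{eq:order_large} give $\omega_g(\tau_l)\geq j-n+\lfloor l/2\rfloor-d$. Adding the first inequality to twice this one yields $3\omega_g(\tau_l)\geq3(j-n)+\eta$.
\end{proof}

\begin{theorem}
\label{th:indec}
If $\eta>4(|G|-2)$, then $\lc X\rc$ is decomposable in $\Laz/|G|$.
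\end{theorem}
\begin{proof}
By \rref{p:Lazard}, we must show that $c_{(n)}(X)$ is divisible by $|G|$, and by $2|G|$ when $n+1$ is a power of two. We have $\lfloor n/2\rfloor-d\geq\eta/2>|G|-2$, so the first divisibility follows from \rref{th:general}.

Assume that $n=2^q-1$. Then $\eta$ is even, hence $\eta\geq4|G|-6$. In particular $\eta\geq r+1$ and $2^q\geq|G|$. We claim that
\begin{equation}
\label{eq:claim}
\sum_{g\neq1}\Lambda(g,S_j)\in2^{r+s}\Zz\quad\text{when $j=2^qs-1$ with $s\geq1$.}
\end{equation}
Note that $j-n=(s-1)2^q$. By \rref{lemm:Sj}, the term given by an involution has valuation at least $s-1+\eta\geq r+s$. If $g$ has order $2^a\geq4$, then $|G|\geq4$, so that $\eta/3>|G|-1$. Therefore
\[
\omega_g(\Lambda(g,S_j))\geq(s-1)2^q+2^r\geq(r+s-a+1)2^{a-1}.
\]
The claim now follows from \rref{lemm:trace}.

Consider the integers $N_j=\dim\chi_G(X,S_j)^G$. Averaging \rref{lemm:log} over $G$ gives
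\[
\sum_{j\geq0}(-1)^j\,\frac{2^{q-1}N_j}{j+1}=0\in\Qq_2.
\]
The terms such that $2^q\nmid j+1$ lie in $\Zz_2$. When $j=2^qs-1$ with $s\geq2$, we have $N_j\in2^s\Zz$ by \eqref{eq:average}, \eqref{eq:RR} and \eqref{eq:claim}, so the term $-N_j/(2s)$ lies in $\Zz_2$ as well. Hence so does the remaining term $-N_n/2$, and $N_n$ is even. Finally
\[
-c_{(n)}(X)=\Lambda(1,S_n)=|G|\cdot N_n-\sum_{g\neq1}\Lambda(g,S_n)
\]
is divisible by $2|G|$, by \eqref{eq:claim} with $s=1$.
\end{proof}

\section{Optimality}
\label{sect:examples}

\subsection{Towers of projective lines}

We view cyclic groups as subgroups of $\Gm$, and denote by $\Pp(V)$ the bundle of lines in a vector bundle $V$.

\begin{lemma}
\label{lemm:tower}
Let $m\in\Nn$ and $D\subset\{1,\dots,m\}$. There exist a smooth projective $\Gm$-variety $B$ of dimension $m$ and an equivariant line bundle $L$ over $B$, such that $\dim B^g\leq|D|$ for all $g\neq1$ and
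\[
\deg c_1(L)^m=\pm\prod_{i\in\{1,\dots,m\}\smallsetminus D}i.
\]
\end{lemma}
\begin{proof}
We construct $(B_i,L_i)$ inductively, starting from a point. If $i\notin D$, let $B_i=B_{i-1}\times\Pp^1$, with the standard action on $\Pp^1$, and let $L_i=L_{i-1}\boxtimes\Oc(1)$. The degree is multiplied by $i$, and the dimensions of the fixed loci do not change. If $i\in D$, let $B_i=\Pp(L_{i-1}\oplus\Oc)$ and $L_i=\Oc(1)$. The degree changes at most by a sign, and the dimensions of the fixed loci increase by at most one.
\end{proof}

\begin{proposition}
\label{prop:sharp_bundles}
Fix a cyclic group $G$ of order invertible in $k$, a partition $\alpha$ of $n$, and $d\in\Nn$. Let $(X,E)$ run over the smooth projective $G$-varieties of pure dimension $n$ with an equivariant bundle, such that $\dim X^g\leq d$ for all $g\neq1$. Then the greatest common divisor of the numbers $\deg c_\alpha(E)$ is $\gcd(|G|,\alpha!_d)$.
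\end{proposition}
\begin{proof}
One divisibility is Theorem~\ref{intro:factorial}. Conversely, choose subsets $D_j\subset\{1,\dots,\alpha_j\}$ with $\sum|D_j|\leq d$, and let $(B^j,L^j)$ be given by \rref{lemm:tower}. For $X=\prod B^j$ and $E=\bigoplus L^j$ we have $\deg c_\alpha(E)=\prod\deg c_1(L^j)^{\alpha_j}$. These numbers have greatest common divisor $\alpha!_d$. The number $|G|$ is obtained from the free action on $G\times\prod\Pp^{\alpha_j}$.
\end{proof}

The same varieties yield examples for the tangent bundle.

\begin{proposition}
\label{prop:sharp_tangent}
Let $G$ be a cyclic $p$-group. Assume that $p$ divides $n$, and that $n/p^2\leq d\leq n/p$. Then there is a connected smooth projective $G$-variety $X$ of dimension $n$, with $\dim X^g\leq d$ for all $g\neq1$, such that
\[
v_p(c_{(n)}(X))=n/p-d=v_p((n)!_d).
\]
\end{proposition}
\begin{proof}
The second equality follows from \eqref{eq:valuation}. Choose a set $D\subset\{1,\dots,n-p\}$ consisting of $d-1$ multiples of $p$, and containing all the multiples of $p^2$ in that range. Let $(B,L)$ be given by \rref{lemm:tower}, and let $\lambda=c_1(L)$. Then $v_p(\deg\lambda^{n-p})=n/p-d$.

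Let $W$ be the representation of $\Gm$ with weights $0,\dots,p-1$, and let $X=\Pp(L\oplus W)\to B$. An element of order $p$ has distinct eigenvalues on $W$. So its fixed locus meets each fibre in dimension at most one, and has dimension at most $d$.

Let $\xi=c_1(\Oc(1))$. Then $c_{(n)}(T_X)=p\xi^n+(\xi+\lambda)^n$, and $\xi^{p+i}$ pushes forward to $(-\lambda)^i$ on $B$ for $i\geq0$. Hence
\[
-c_{(n)}(X)=\Big((-1)^{n-p}p+\binom{n-1}{p-1}\Big)\deg\lambda^{n-p}.
\]
The first factor is congruent to $1$ modulo $p$, because $p$ divides $n$.
\end{proof}

\subsection{The constants in Theorem~\ref{intro:two}}
\label{sect:slopes}

\begin{example}
Let $M\subset\Pp^2\times\Pp^4$ be the Milnor hypersurface $x_0y_0+x_1y_1+x_2y_2=0$. It has dimension $5$, and $c_{(5)}(M)=15$. The involution changing the signs of $x_2,y_2,y_4$ has a fixed locus of dimension $2$. Give $\Pp^1$ and $\Pp^{2m}$ linear involutions with fixed loci of dimensions $0$ and $m$.

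Let now $G$ be any nontrivial $2$-group, and choose an involution in $G$. Inducing an action from $\Zz/2$ to $G$ multiplies the cobordism class by $|G|/2$, and preserves $n$ and $d$. Starting from $\Pp^{2m}$, we obtain varieties satisfying the hypotheses of (i) and (iii) with $n=2d$. From $\Pp^1\times\Pp^{2m}$ we obtain the hypothesis of (ii) with $n=2d+1$, and from $M^m$ that of (iv) with $n=5d/2$. Since $m$ is arbitrary, none of the coefficients of $d$ can be lowered.
\end{example}

\begin{example}
\label{ex:error}
Let $G$ be cyclic of order $2^r$, acting on $\Pp^1$ with weights $(0,1)$ and on $\Pp^2$ with weights $(0,0,1)$. The variety $(\Pp^1)^{r-1}\times(\Pp^2)^d$ has Euler number $2^{r-1}3^d$ and dimension $2d+r-1$. So the bound (i) is attained.

Next let $Y$ be the variety of \rref{prop:sharp_tangent} for $p=2$, $n=4$ and $d=1$. For $r\geq2$, the Chern number $c_{(4,\dots,4)}(Y^{r-1})=c_{(4)}(Y)^{r-1}$ is not divisible by $|G|$. The variety $Y^{r-1}$ satisfies $n=\frac52d+\frac32(r-1)$ with $d=r-1$. Thus for cyclic groups the optimal error term in (iv) lies between $\frac32(r-1)$ and $\frac72(r-1)$.
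\end{example}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{Stable homotopy and generalised homology}, University of Chicago Press, 1974.

\bibitem{Bhargava} M.~Bhargava, \emph{On $P$-orderings, rings of integer-valued polynomials, and ultrametric analysis}, J. Amer. Math. Soc. \textbf{22} (2009), 963--993.

\bibitem{Boardman} J.~M. Boardman, \emph{On manifolds with involution}, Bull. Amer. Math. Soc. \textbf{73} (1967), 136--138.

\bibitem{Borel} A.~Borel, \emph{Seminar on transformation groups}, Ann. of Math. Stud. 46, Princeton University Press, 1960.

\bibitem{Brown} K.~S. Brown, \emph{Euler characteristics of groups: the $p$-fractional part}, Invent. Math. \textbf{29} (1975), 1--5.

\bibitem{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem{Donovan} P.~Donovan, \emph{The Lefschetz--Riemann--Roch formula}, Bull. Soc. Math. France \textbf{97} (1969), 257--273.

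\bibitem{Hall} P.~Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. \textbf{7} (1936), 134--151.

\bibitem{inv} O.~Haution, \emph{Involutions and Chern numbers of varieties}, Comment. Math. Helv. \textbf{95} (2020), 811--843; arXiv:1903.07304.

\bibitem{ciequ} O.~Haution, \emph{On the algebraic cobordism ring of involutions}, arXiv:2008.11534.

\bibitem{modp} O.~Haution, \emph{Actions of diagonalizable $p$-groups and Chern numbers modulo $p$}, arXiv:2412.02483.

\bibitem{diag} O.~Haution, \emph{Dimension of fixed loci of diagonalizable groups via algebraic cobordism}, arXiv:2602.17451.

\bibitem{ess} O.~Haution, \emph{Essential $p$-dimension and Chern numbers}, arXiv:2608.08877.

\bibitem{KS} C.~Kosniowski and R.~E. Stong, \emph{Involutions and characteristic numbers}, Topology \textbf{17} (1978), 309--330.

\bibitem{Mer} A.~Merkurjev, \emph{Algebraic oriented cohomology theories}, Algebraic number theory and algebraic geometry, Contemp. Math. 300, Amer. Math. Soc., 2002, 171--193.

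\bibitem{Thomason} R.~W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. 113, Princeton University Press, 1987, 539--563.

\end{thebibliography}

\end{document}
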